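\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\IC{\mathbb C}
\def\IZ{\mathbb Z}
\def\IQ{\mathbb Q}
\def\N{\mathcal{N}}
\def\Oseen{{\mathcal{O}}}
\def\Qbar{\overline{\IQ}}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}
\newcommand{\house}[1]{\overline{\lvert #1\rvert}}

\title{Northcott numbers for the house from Bertrand's postulate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The house $\house{\alpha}$ of an algebraic number $\alpha$ is the largest modulus of its conjugates. The Northcott number of a set $S\subset\Qbar$ is the threshold beyond which $S$ has infinitely many elements of bounded house. Pazuki, Technau, and Widmer proved that every real $t>1$ is the Northcott number of the ring of integers of a field, with any one of three prescribed behaviours of the house near $t$. We give a short proof of their theorem. It uses fields generated by radicals $\xi_i=(d_ip_i)^{1/d_i}$, with primes $d_i$ and $p_i$, and consists of three observations:
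\begin{enumerate}
\item The ring of integers is $\IZ[\xi_1,\xi_2,\ldots]$, with no congruence condition on the primes.
\item Bertrand's postulate puts each $\xi_i$ into any prescribed open subinterval of $(1,\infty)$.
\item The only irrational integers of small house in such a field are among the $\pm\xi_i$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
In this article we give a short proof of the theorem of Pazuki, Technau, and Widmer \cite{PTW} on the Northcott numbers of rings of integers. These numbers measure how far a set is from having the Northcott property of Bombieri and Zannier \cite{BoZa}. They were defined for the Weil height by Vidaux and Videla \cite{ViVi16}, and for general height functions in \cite{PTW}. We only need the case of the house $\house{\alpha}$, the largest modulus of a conjugate of $\alpha$ over $\IQ$.

\begin{definition}[Northcott number]
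The \emph{Northcott number} of a set $S\subset\Qbar$ is
$$\N(S)=\inf\big\{X\geq 0;\ \#\{\alpha\in S;\ \house{\alpha}<X\}=\infty\big\}\in[0,\infty].$$
\end{definition}

The interest in this quantity comes from logic. Let $\Oseen$ be a ring of totally real algebraic integers, and $\Oseen^+$ the set of its totally positive elements. An argument of Julia Robinson \cite{Robinson} shows that $\Oseen$ is undecidable if infinitely many elements of $\Oseen^+$ have house below $\N(\Oseen^+)$. This condition is known as property (JR). Vidaux and Videla \cite{ViVi15} reached the same conclusion from their isolation property, where the houses accumulate at $\N(\Oseen^+)$ only from above, and at no other point nearby. Gillibert and Ranieri \cite{GiRa} found infinitely many values of $\N(\Oseen_K^+)$ for rings of integers $\Oseen_K$ of totally real fields $K$. Very recently Okazaki \cite{Okazaki} has shown that all values in $[4,\infty]$ occur, and that (JR) can fail.

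Pazuki, Technau, and Widmer considered the whole ring $\Oseen_K$, for fields that need not be totally real. The three parts of their theorem give the analogue of (JR), the analogue of the isolation property, and the failure of both.

\begin{theorem}[{Pazuki, Technau, Widmer \cite[Theorem 1]{PTW}}]\label{thm:main}
Let $t>1$. For each of the following three conditions there is a field $K\subset\Qbar$ that satisfies it and has $\N(\Oseen_K)=t$.
\begin{enumerate}
\item[(a)] $\#\{\alpha\in\Oseen_K;\ \house{\alpha}<t\}=\infty$.
\item[(b)] There is $M>t$ such that $\#\{\alpha\in\Oseen_K;\ \house{\alpha}\leq t \text{ or } t+\epsilon\leq\house{\alpha}<M\}<\infty$ for every $\epsilon>0$.
\item[(c)] $\#\{\alpha\in\Oseen_K;\ \house{\alpha}\leq t\}<\infty$, and $\#\{\alpha\in\Oseen_K;\ t+\epsilon\leq\house{\alpha}<M\}=\infty$ whenever $M>t$ and $0<\epsilon<M-t$.
\end{enumerate}
\end{theorem}

The fields in \cite{PTW} are generated by radicals $p^{1/d}$ with primes $p$ and $d$. Such a radical need not generate the ring of integers, and the obstruction sits at the prime $d$. It is overcome in \cite[Section 7]{PTW} by a discriminant computation, Dedekind's criterion, and a congruence for Fermat quotients. These lead to the condition $p\equiv d-1 \pmod{d^2}$, and the Siegel--Walfisz theorem supplies such primes $p$ of size about $t^d$. A theorem on composita with coprime discriminants then joins the fields together.

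We remove the obstruction by using the radical
$$\xi=(dp)^{1/d}.$$
The extra factor $d^{1/d}$ tends to $1$, so it hardly changes the house. But $x^d-dp$ is an Eisenstein polynomial at \emph{every} prime that divides its discriminant. Thus no congruence is required, and $p$ can be taken from Bertrand's postulate. None of the tools in the previous paragraph is needed.

The second simplification concerns the three cases. In \cite[Section 8]{PTW} part (b) requires a separate study of the elements $a_1\xi+a_0$ and of the arguments of their conjugates, and part (c) a diagonal construction. We instead expand an integer in all the radicals at once. The coefficients then lie in $\IZ$, and one sum of squares identifies every integer of small house. For $s\geq 1$ put
$$M(s)=\min\big\{s^2,\sqrt{1+s^2}\big\},$$
and note that $M(s)>s$ if $s>1$.

\begin{theorem}\label{thm:small}
Let $s\geq 1$, and let $I_1,I_2,\ldots$ be non-empty open subintervals of $(s,\infty)$. There are a field $K\subset\Qbar$ and pairwise distinct $\xi_1,\xi_2,\ldots\in\Oseen_K$ with $\house{\xi_i}=\xi_i\in I_i$, such that
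$$\{\alpha\in\Oseen_K;\ \house{\alpha}\leq M(s)\}\subset\IZ\cup\{\pm\xi_1,\pm\xi_2,\ldots\}.$$
\end{theorem}

The three parts of Theorem \ref{thm:main} are just three choices of the intervals $I_i$. In part (b) we get the explicit value $M=M(t)$.

Several ingredients come from earlier work. The plan of using a tower of radicals, and of bounding the house by the mean square of the conjugates, is that of \cite{PTW}. Our Lemma \ref{lem:house} is a version in several variables of the perfectly equidistributed case of \cite[Lemma 7]{PTW}. Before that, Gaudron and R\'emond \cite[Exemple 4.6]{GaRe} had used the orthogonality of roots of unity to exhibit a field with $\N(\Oseen_K)=\infty$. We rely on the account of their example in \cite{PTW}, where it is noted that their method reaches all integers of the field and could be adapted to other radicals. Lemma \ref{lem:integers} is the classical argument for Eisenstein polynomials; Smith \cite[Theorem 6.1]{Smith} gives a general criterion for a radical to generate the ring of integers. For the Weil height, radicals of primes from dyadic intervals appear in \cite[Theorem 4]{PTW} and in the work of Okazaki and Sano \cite{OkSa}.

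Okazaki \cite{Okazaki} also builds his towers by prescribing one interval at each step. His proof, for the totally real problem, rests on Rumely's Fekete--Szeg\H{o} theorem with splitting conditions and on the density of split primes, and it does not treat the isolation property in (b).

What we add is the choice of a radicand divisible by the exponent, and the resulting Theorem \ref{thm:small}. The other theorems of \cite{PTW}, on nearly equidistributed conjugates and on the Weil height, are neither used nor reproved here.

\section{Definitions and two classical facts}

We regard $\Qbar$ as a subfield of $\IC$, and for positive integers $n,d$ we write $n^{1/d}$ for the positive real root. Its conjugates all have the same modulus, so it equals its own house. For a number field $F$ we write $\Hom(F)$ for the set of its $[F:\IQ]$ embeddings into $\IC$.

Apart from the basic properties of traces and valuations, we use only two facts.
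\begin{itemize}
\item Only finitely many primes ramify in a given number field \cite[Chapter I, (8.4)]{Neukirch}.
\item Bertrand's postulate: for every real $x\geq 1$ there is a prime in $(x,2x]$ \cite[Theorem 418]{HaWr}.
\end{itemize}

\section{A lower bound for the house of a sum of radicals}

Let $\xi_i=n_i^{1/d_i}$ for $1\leq i\leq r$, and suppose that $F=\IQ(\xi_1,\ldots,\xi_r)$ has degree $D=d_1\cdots d_r$. Then the $D$ monomials
\begin{equation}\label{eq:monomials}
m=\xi_1^{k_1}\cdots\xi_r^{k_r}\qquad(0\leq k_i<d_i)
\end{equation}
are positive real numbers that form a basis of $F$ over $\IQ$.

\begin{lemma}\label{lem:house}
If $\alpha=\sum_m c_m m$ with $c_m\in\IQ$, then $\house{\alpha}^{\,2}\geq\sum_m c_m^2m^2$.
\end{lemma}
\begin{proof}
Each $\sigma\in\Hom(F)$ is given by $\sigma(\xi_i)=\zeta_i\xi_i$ with $\zeta_i^{d_i}=1$. There are $D$ embeddings and $D$ such tuples $(\zeta_1,\ldots,\zeta_r)$, so each tuple occurs exactly once. For monomials $m$ and $m'$ with exponents $k_i$ and $k_i'$ we therefore have
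$$\frac1D\sum_{\sigma}\sigma(m)\overline{\sigma(m')}=mm'\prod_{i=1}^r\bigg(\frac{1}{d_i}\sum_{\zeta^{d_i}=1}\zeta^{k_i-k_i'}\bigg)=\begin{cases}m^2&\text{if } m=m',\\ 0&\text{otherwise.}\end{cases}$$
Hence $\house{\alpha}^{\,2}\geq\frac1D\sum_\sigma|\sigma(\alpha)|^2=\sum_m c_m^2m^2$.
\end{proof}

\section{From radicals to rings of integers}

In this section we find radicals for which the coefficients $c_m$ of every algebraic integer lie in $\IZ$. The essential hypothesis in the next lemma is that $d$ divides $n$.

\begin{lemma}\label{lem:integers}
Let $F$ be a number field, and let $n>1$ be a square-free integer whose prime factors are unramified in $F$. Let $d$ be a positive divisor of $n$, and put $\xi=n^{1/d}$ and $L=F(\xi)$. Then $[L:F]=d$, and $1,\xi,\ldots,\xi^{d-1}$ is a basis of $\Oseen_L$ over $\Oseen_F$.
\end{lemma}
\begin{proof}
Let $v$ run over the valuations of $L$ attached to the non-zero prime ideals of $\Oseen_L$, scaled so that $v(F^\times)=\IZ$. Consider $\alpha=\sum_{k=0}^{d-1}a_k\xi^k$ with $a_k\in F$.

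If $v(n)>0$, then $v(n)=1$ by hypothesis, and so $v(\xi)=1/d$. The valuations of the non-zero terms $a_k\xi^k$ are then distinct modulo $\IZ$, and thus
\begin{equation}\label{eq:valuation}
v(\alpha)=\min_{0\leq k<d}\big(v(a_k)+k/d\big).
\end{equation}
Such a $v$ exists because $n>1$. Hence $\alpha=0$ only if all $a_k$ vanish, which proves $[L:F]=d$.

Now suppose $\alpha\in\Oseen_L$. We must show that $v(a_k)\geq 0$ for all $v$ and $k$. If $v(n)>0$, then \eqref{eq:valuation} gives $v(a_k)\geq-k/d>-1$, and so $v(a_k)\geq 0$. If $v(n)=0$, then also $v(d)=0$, since $d\mid n$. As $\Tr_{L/F}(\xi^j)=0$ unless $d\mid j$, we have
$$dn\,a_k=\Tr_{L/F}(\alpha\xi^{d-k})\in\Oseen_F,$$
and again $v(a_k)\geq 0$.
\end{proof}

Next we check that such radicals are dense in $(1,\infty)$.

\begin{lemma}\label{lem:primes}
Let $F$ be a number field, and let $I\subset(1,\infty)$ be a non-empty open interval. There are primes $d<p$, both unramified in $F$, with $(dp)^{1/d}\in I$.
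\end{lemma}
\begin{proof}
Take $a<b$ in $I$. Choose a prime $d$ so large that $a^d>d^2$, that $2a^d<b^d$, and that no prime $\geq d$ ramifies in $F$. Bertrand's postulate gives a prime $p$ with $a^d/d<p\leq 2a^d/d$. Then $p>d$ and $a^d<dp<b^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}

Put $K_0=\IQ$. Given $K_{i-1}$, apply Lemma \ref{lem:primes} with $F=K_{i-1}$ to get $\xi_i=(d_ip_i)^{1/d_i}\in I_i$, and put $K_i=K_{i-1}(\xi_i)$. Let $K=\bigcup_i K_i$. Lemma \ref{lem:integers} gives $[K_i:K_{i-1}]=d_i>1$, so the $\xi_i$ are pairwise distinct. By induction on $r$, it also shows that the monomials \eqref{eq:monomials} form a $\IZ$-basis of $\Oseen_{K_r}$.

Let $\alpha\in\Oseen_K\setminus\IZ$ with $\house{\alpha}\leq M(s)$. Then $\alpha$ lies in some $\Oseen_{K_r}$, so $\alpha=\sum_m c_m m$ with $c_m\in\IZ$. By Lemma \ref{lem:house},
$$\sum_m c_m^2m^2\leq\min\{s^4,1+s^2\}.$$
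Every monomial other than $1$ exceeds $s$, so two non-zero coefficients would make the sum larger than $1+s^2$. Hence $\alpha=c_m m$ for a single monomial $m$, and $m\neq 1$ because $\alpha\notin\IZ$. Since $4s^2>1+s^2$ we have $c_m=\pm1$. Finally $m\leq s^2$, whereas a product of two or more of the $\xi_i$, distinct or not, exceeds $s^2$. Thus $\alpha=\pm\xi_i$ for some $i$. \qed

\section{Proof of Theorem \ref{thm:main}}

We apply Theorem \ref{thm:small} three times, always with $M(s)\geq t$ and with intervals that force $\liminf_{i\to\infty}\xi_i=t$. Apart from finitely many rational integers, every element of $\Oseen_K$ of house at most $M(s)$ is one of the $\pm\xi_i$. So $\{\alpha\in\Oseen_K;\ \house{\alpha}<X\}$ is finite for $X<t$ and infinite for $X>t$. This gives $\N(\Oseen_K)=t$ in all three cases.

\medskip
(a): As $M(t)>t$, we can choose $s\in(1,t)$ with $M(s)\geq t$. Take $I_i=(t-(t-s)/i,\,t)$. Then all the $\xi_i$ have house less than $t$.

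\medskip
(b): Take $s=t$, $M=M(t)$, and $I_i=(t,\,t+1/i)$. No $\xi_i$ is at most $t$, and for each $\epsilon>0$ only finitely many are at least $t+\epsilon$. So the set in (b) is finite.

\medskip
(c): Take $s=t$, and let $I_1,I_2,\ldots$ be a list of all non-empty open subintervals of $(t,\infty)$ with rational endpoints. No $\xi_i$ is at most $t$, so the first set in (c) is finite. The $\xi_i$ are dense in $(t,\infty)$, so the second is infinite. \qed

\begin{remark}
The proof of (c) works unchanged for $t=1$, so every $t\geq 1$ is the Northcott number of the ring of integers of a field. Part (a) fails for $t=1$, since non-zero algebraic integers have house at least $1$. Part (b) fails as well. Indeed, if $\N(\Oseen_K)=1$ and only finitely many elements have house at most $1$, then the house takes values arbitrarily close to $1$ from above. As $\house{\alpha^k}=\house{\alpha}^{\,k}$, its values on $\Oseen_K$ are then dense in $(1,\infty)$.
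\end{remark}

\end{document}
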